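\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\title[Semicircle law with correlations: a short proof]
{A short proof of the semicircle law for random matrices with correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\EE}{{\bf E}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\begin{abstract}
We give a short proof of the semicircle law of Schenker and Schulz-Baldes for
Hermitian random matrices with correlated entries. The analysis of crossing and
non-crossing partitions is replaced by a single union bound. We also show that
one of their three conditions is needed only for convergence of moments, and
not for weak convergence.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Result}

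Wigner's theorem \cite{Wig} identifies the limiting density of states of a
Hermitian matrix $X_n=(n^{-1/2}a_n(p,q))_{1\le p,q\le n}$ whose entries on and
above the diagonal are independent. If the $a_n(p,q)$ are centered, of variance
one, and have uniformly bounded moments of each order, then
\begin{equation}
\label{eq-convergence}
\lim_{n\to\infty}\EE\,\frac1n\Tr(X_n^k)\;=\;
\begin{cases}
C_r=\frac{1}{r+1}\binom{2r}{r}, & k=2r,\\[2pt]
0, & k \text{ odd}.
\end{cases}
\end{equation}
These are the moments of the semicircle law
$\sigma(dx)=\frac1{2\pi}\sqrt{4-x^2}\,dx$ on $[-2,2]$. The Catalan number $C_r$
counts the Dyck words of length $2r$, that is, the sequences of $r$ ups and $r$
downs in which no initial segment has more downs than ups
\cite[Section~2.1]{AGZ}.

Schenker and Schulz-Baldes \cite{SS} proved that \eqref{eq-convergence} survives
arbitrary correlations inside the classes of a sufficiently sparse equivalence
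relation. They sort the terms of the trace by partitions of $\{1,\ldots,k\}$ and
reduce to pair partitions. Four lemmas then remove neighboring pairs
recursively, dispose of crossings, discard the defective terms of non-crossing
partitions, and count the remaining terms from above and below.
Hofmann-Credner and Stolz \cite{HS} adapted this scheme to sample covariance
matrices. The theorem was extended to weighted band matrices by Catalano
\cite{Cat}, and strengthened to convergence in probability by Polaczyk
\cite{Pol}.

The proof in this note needs no partitions. We sort the terms by the values of
their free indices, and observe that for most of these values the correlations
cannot be felt at all. Section~\ref{sec-examples} contains two examples, and
Section~\ref{sec-weak} removes one hypothesis for weak convergence.

The setting is that of \cite{SS}. Write $[n]=\{1,\ldots,n\}$, and let $\sim_n$
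be an equivalence relation on $[n]^2$ with $(p,q)\sim_n(q,p)$ for all $p,q$. The
complex random variables $a_n(p,q)=\overline{a_n(q,p)}$ are centered, with
$\EE|a_n(p,q)|^2=1$ and
\begin{equation}
\label{eq-moments}
m_k\;:=\;\sup_n\,\max_{p,q}\,\EE|a_n(p,q)|^k\;<\;\infty\;,\qquad k\in\NN\;.
\end{equation}
Distinct classes are independent, in the sense that the random vectors formed by
their entries are independent. (This is how the hypothesis is used in \cite{SS},
and it is spelled out in \cite{Pol}.) Within a class the joint law is arbitrary.
The conditions on $\sim_n$ are
\begin{gather}
\tag{C1} N_1:=\max_p\,\#\{(q,p',q')\mid (p,q)\sim_n(p',q')\}=o(n^2)\;,\\
\tag{C2} \max_{p,q,p'}\,\#\{q'\mid (p,q)\sim_n(p',q')\}\le B\;,\\
\tag{C3} N_3:=\#\{(p,q,p')\mid (p,q)\sim_n(q,p'),\ p\ne p'\}=o(n^2)\;,
\end{gather}
where $B<\infty$ does not depend on $n$. Put $\delta_n=(N_1+N_3)/n^2$, so that
$\delta_n\to0$. As $\sim_n$ is reflexive, $B\ge1$ and $\delta_n\ge 1/n$.

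\begin{theo}[Schenker and Schulz-Baldes]
\label{theo1}
For every such ensemble satisfying {\rm (C1)}, {\rm (C2)} and {\rm (C3)}, the
limit \eqref{eq-convergence} holds for all $k\ge0$.
\end{theo}

\noindent\emph{Remark:} Several ingredients below are known. The entries of a
``skeleton'' are the generating vertices of Bose and Sen \cite{BS}, who build on
Bryc, Dembo and Jiang \cite{BDJ}. The bound \eqref{eq-bound} is a version of the
first counting estimate in \cite{SS}. The coding of walks on trees by Dyck words
is classical \cite{Wig,AGZ}. What appears to be new is to fix the skeleton first
and to impose on it the single condition (G), which makes no reference to the
shape of the walk.

\subsection*{Proof of Theorem \ref{theo1}}
Fix $k\ge1$ and drop the index $n$ from $a_n$ and $\sim_n$. A \emph{walk} is a
sequence $p_0,\ldots,p_k\in[n]$ with $p_k=p_0$. Its \emph{steps} are
$P_l=(p_{l-1},p_l)$, and its \emph{weight} is $\EE(a(P_1)\cdots a(P_k))$. Thus
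$n^{k/2}\,\EE\Tr(X_n^k)$ is the total weight of all walks. By H\"older's
inequality, each weight has modulus at most $m_k$. By independence and
centering, it vanishes unless the walk is \emph{matched}, meaning that for each
$l$ there is $l'\neq l$ with $P_l\sim P_{l'}$.

Call a step \emph{old} if it is equivalent to an earlier step, and \emph{new}
otherwise. The \emph{skeleton} of a walk is the tuple $x=(x_0,\ldots,x_r)$
consisting of $x_0=p_0$ and the endpoints of the new steps, in order. Here $r$
is the number of classes met, so $r\le k/2$ for a matched walk. If $W(x)$ denotes
the total weight of the matched walks with skeleton $x$, then
\begin{equation}
\label{eq-sum}
\EE\,\frac1n\Tr(X_n^k)\;=\;\frac1{n^{1+k/2}}\sum_{r\le k/2}\;
\sum_{x\in[n]^{r+1}}W(x)\;.
\end{equation}
Given $x$ and $p_0,\ldots,p_{l-1}$, there are at most $1+(l-1)B\le kB$ choices
for $p_l$: a new step must end at the next entry of $x$, and (C2) allows at most
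$B$ endpoints for each earlier step to which $P_l$ may be equivalent. Hence
\begin{equation}
\label{eq-bound}
|W(x)|\;\le\;(kB)^k\,m_k\;.
\end{equation}
The terms with $r<k/2$ in \eqref{eq-sum} therefore tend to zero, which settles
odd $k$. For $k=2r$, it remains to find the average of $W$ over $[n]^{r+1}$.

Call $x\in[n]^{r+1}$ \emph{generic} if its entries are distinct and
\begin{equation}
\tag{G}
(x_i,x_j)\sim(x_h,y)\quad\Longrightarrow\quad\{x_h,y\}=\{x_i,x_j\}
\end{equation}
for all $i,j,h\in\{0,\ldots,r\}$ with $i\ne j$, and all $y\in[n]$.

\begin{lemma}
\label{lem1}
The proportion of tuples in $[n]^{r+1}$ that are not generic is at most
$(r+1)^3\delta_n$.
\end{lemma}

\begin{proof}
Choose $x$ uniformly at random and fix $i\neq j$. The event $x_i=x_j$ has
probability $1/n\le\delta_n$. For each $h$, the probability that (G) fails for
some $y$ is also at most $\delta_n$. Indeed, if $h\notin\{i,j\}$, then given
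$x_i$ at most $N_1$ of the $n^2$ values of $(x_j,x_h)$ admit a $y$ with
$(x_i,x_j)\sim(x_h,y)$. If $h=j$, failure makes $(x_i,x_j,y)$ one of the triples
in (C3), which leaves at most $N_3$ values of $(x_i,x_j)$. The case $h=i$ is the
same, because $(x_i,x_j)\sim(x_j,x_i)$. Now add up these
$r(r+1)(r+2)\le(r+1)^3$ probabilities.
\end{proof}

\begin{lemma}
\label{lem2}
If $k=2r$ and $x\in[n]^{r+1}$ is generic, then $W(x)=C_r$.
\end{lemma}

\begin{proof}
Take a matched walk with skeleton $x$. It meets $r$ classes in $2r$ steps, hence
each exactly twice. We claim that, as long as it has made $j$ new steps, the
undirected edges it has crossed form a tree on $x_0,\ldots,x_j$. This follows
step by step. A new step attaches the leaf $x_{j+1}$. An old step starts at some
$x_h$ and is equivalent to a step along an edge of the tree, so by (G) it runs
along that same edge.

The final tree thus has $r$ edges, in distinct classes. Each is crossed once by
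a new step, away from the root $x_0$, and once by an old step. The latter goes
in the opposite direction, since the edge disconnects the tree. So the weight is
a product of $r$ factors $\EE|a(P)|^2=1$, and every step is of one of two kinds:
\begin{itemize}
\item \emph{up}, to the first entry of $x$ not yet visited;
\item \emph{down}, to the vertex from which the present one was first reached.
\end{itemize}
The number of ups minus the number of downs so far is the distance from $x_0$ in
the tree. Hence the ups and downs form a Dyck word, and this word determines the
walk.

Conversely, these two rules turn any Dyck word of length $2r$ into a closed walk
from $x_0$ on a tree with vertices $x_0,\ldots,x_r$. Its up steps are new, because
by (G) different edges are inequivalent. Its down steps reverse earlier steps,
so they are old. Thus its skeleton is $x$. It is matched, because a closed walk
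on a tree crosses each edge an even number of times. So $W(x)$ is the number of
Dyck words of length $2r$.
\end{proof}

By \eqref{eq-bound} and the two lemmas, $W$ is bounded uniformly in $n$ and
equals $C_r$ outside a proportion $O(\delta_n)$ of $[n]^{r+1}$. Its average is
therefore $C_r+O(\delta_n)$, and Theorem~\ref{theo1} is proved. \qed

\medskip

\noindent\emph{Remark:} The terms with $r<k/2$ in \eqref{eq-sum} are
$O(n^{-1/2})$ for odd $k$ and $O(n^{-1})$ for even $k$. So the proof also gives a
rate in \eqref{eq-convergence}, namely $O(n^{-1/2})$ for odd $k$ and
$O(\delta_n)$ for even $k$, with constants depending only on $k$, $B$ and $m_k$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}
\label{sec-examples}

\subsection{Flip matrix model}
In this example from \cite{SS}, the class of $(p,q)$ consists of $(p,q)$,
$(\Phi(p),\Phi(q))$ and their transposes, where $\Phi(p)=n+1-p$. A tuple $x$ is
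generic as soon as the $2r+2$ indices $x_i$, $\Phi(x_i)$ are all different.
Classes have at most four elements, so $B=4$ is admissible and $N_1\le4n$. A
triple in (C3) must have $q=\Phi(q)$ and $p'=\Phi(p)$, so $N_3\le n$. Hence the
even moments converge at rate $O(1/n)$.

\subsection{Condition (C2)}
\label{sec-C2}
Condition (C2) was used only in \eqref{eq-bound}, but it cannot be omitted from
Theorem~\ref{theo1}. Let $s=\lfloor n^{3/5}\rfloor$, make $[s]^2$ a single class,
and let the other classes be the sets $\{(p,q),(q,p)\}$. Give all entries of a
class the same uniform random sign, independently for different classes. Then
$N_1\le s^3+2n$ and $N_3\le s^3$, so (C1) and (C3) hold. However, the unit vector
$v=s^{-1/2}{\bf 1}_{[s]}$ satisfies $|\langle v,X_nv\rangle|=s/\sqrt n$, and so
$$
\frac1n\Tr(X_n^{12})\;\ge\;\frac{s^{12}}{n^7}\;\longrightarrow\;\infty\;.
$$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
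\section{Weak Convergence}
\label{sec-weak}

The divergence in Section~\ref{sec-C2} does not affect the weak limit of the
density of states. The reason is that (C3) already forces (C2) outside a
negligible set of entries.

\begin{theo}
\label{theo2}
Assume all hypotheses of Theorem~\ref{theo1} except {\rm (C2)}. Then, for every
bounded continuous $f:\RR\to\RR$,
$$
\lim_{n\to\infty}\EE\,\frac1n\Tr f(X_n)\;=\;\int f\,d\sigma\;.
$$
\end{theo}

\begin{proof}
Call $(p,q)$ \emph{repeated} if $(p,q)\sim_n(p,q')$ for some $q'\ne q$. In that
case $(q,p,q')$ is a triple in (C3). Hence the set $D$ of repeated pairs and
their transposes has at most $2N_3$ elements. Remove the pairs in $D$ from their
classes and put them into new classes $\{(p,q),(q,p)\}$. Replace the
corresponding $a_n(p,q)$ by uniform random signs, one for each new class,
independent of each other and of $X_n$. Call the resulting matrix $X_n'$.

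The new relation refines $\sim_n$, so it satisfies (C1) and (C3). No class meets
a row twice, so (C2) holds with $B=1$. By Theorem~\ref{theo1}, and because
$\sigma$ is determined by its moments, the assertion holds for $X_n'$.

The Hoffman--Wielandt inequality \cite[Section~2.1]{AGZ} states that the ordered
eigenvalues of two Hermitian matrices $X,X'$ satisfy
$\sum_i(\lambda_i-\lambda_i')^2\le\Tr((X-X')^2)$. For $f$ with Lipschitz constant
one, it gives together with the Cauchy--Schwarz inequality
$$
\Bigl|\EE\,\frac1n\Tr f(X_n)-\EE\,\frac1n\Tr f(X_n')\Bigr|^2
\;\le\;\EE\,\frac1n\Tr\bigl((X_n-X_n')^2\bigr)\;=\;\frac{2\,\#D}{n^2}\;,
$$
which tends to zero by (C3). This suffices, since weak convergence can be tested
on bounded Lipschitz functions.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
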